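# On integrable and supersymmetric pp-waves with curved transverse space

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct Ramond-Ramond pp-waves of type II supergravity over transverse spaces with dilaton and torsion. For the non-abelian cosets $SO(n+1)/SO(n)\times SO(n,1)/SO(n)$, $n\le 4$, we obtain real solutions in closed form. The case $n=4$ is a type IIB background in which all eight transverse directions interact. Its light-cone action, fermions included, is that of the integrable Pohlmeyer-reduced $AdS_5\times S^5$ superstring. We then solve the Killing spinor equations over an arbitrary NS-NS transverse space, with all null R-R fields allowed. Every wave with a dynamical supersymmetry is generated by one solution of a linear Dirac equation. This settles the conformally hyper-Kähler case left open by Bakas and Sonnenschein. It also gives infinitely many supersymmetric 5-form waves over two five-brane throats, where none were thought to exist.

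## 1. Introduction

Pp-waves are among the few Ramond-Ramond (R-R) backgrounds on which the superstring has a simple light-cone action. Maldacena and Maoz [1] showed that a non-constant 5-form over a space of special holonomy gives a supersymmetric sigma model with a potential. Kim [2] added the R-R 3-form, and other generalizations appear in [3, 4].

Bakas and Sonnenschein [5] allowed a dilaton and torsion in the transverse space and obtained two kinds of results. Over a product of two abelian cosets with $\mathbb R^4$, they found a wave whose bosonic light-cone theory contains the complex sine-Gordon and sinh-Gordon models. Over a conformally flat axionic instanton times $\mathbb R^4$, they solved the Killing spinor equations for a block-diagonal 5-form. They left conformally hyper-Kähler spaces open, and argued that two instanton blocks admit no supersymmetric wave.

The first kind of result has since been connected with Pohlmeyer reduction [6, 7]. Hoare, Roiban and Tseytlin [8] realized the reduced $AdS_2\times S^2$ and $AdS_3\times S^3$ superstrings as light-cone strings on pp-waves. For $AdS_5\times S^5$ their limit has an imaginary $B$-field and is not unitary. Hoare and Tseytlin [9] related pp-wave limits of the $\lambda$-deformed model to the reduced theory, and found type IIB waves that give a degenerate limit of it with extra isometries. To our knowledge, no real supergravity solution has been given for the full theory.

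On the supersymmetric side, waves on a single five-brane throat arise in [10]. Necessary and sufficient conditions for a general type II background to be supersymmetric are known [11, 12], but they form a non-linear system that still has to be solved.

We go beyond these results in three ways.

1. We construct real R-R waves over $SO(n+1)/SO(n)\times SO(n,1)/SO(n)$ for all $n\le4$. For $n=4$ the light-cone string is the complete reduced $AdS_5\times S^5$ superstring.
2. We find all supersymmetric waves of the form (2.1) below over any NS-NS transverse space, in both type II theories. The supersymmetric solutions of [1, 2, 5] are special cases.
3. We determine the supersymmetric 5-form waves over conformally hyper-Kähler instantons and over two throats.

All statements are local and hold at leading order in $\alpha'$. We do not claim exactness in $\alpha'$.

Section 2 writes the field equations in terms of the fermion mass matrix. Section 3 describes the coset blocks, and section 4 gives their fluxes and light-cone theories. Section 5 solves the Killing spinor equations, section 6 treats axionic instantons, and section 7 contains our conclusions.

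## 2. Type II pp-waves over NS-NS backgrounds

### 2.1 Background equations

We use the string frame and the democratic conventions of [12], in which $\mathcal F$ is the sum of all R-R field strengths and their duals. The ansatz is

$$
ds^2=-2dx^+dx^- -F(y)(dx^+)^2+h_{ij}(y)dy^idy^j,\qquad \mathcal F=dx^+\wedge\varphi(y). \tag{2.1}
$$

The dilaton $\Phi$ and the closed 3-form $H$ live on the eight-dimensional transverse space $N$. Since $\mathcal F$ is null, $(h,H,\Phi)$ must solve the NS-NS equations on $N$ by themselves, and we assume this throughout. The remaining equations are self-duality of $\mathcal F$ and

$$
d\varphi-H\wedge\varphi=0,\qquad \Delta_\Phi F=\tfrac12e^{2\Phi}|\varphi|^2. \tag{2.2}
$$

Here $\Delta_\Phi={\rm div}_\Phi\, d$ and ${\rm div}_\Phi v=e^{2\Phi}\nabla^i(e^{-2\Phi}v_i)$.

Let $\gamma_i$ be real symmetric $16\times16$ Dirac matrices, with chirality operator $\gamma_9$ and projectors $P_\pm=\frac12(1\pm\gamma_9)$. A hat denotes the Clifford element of a form, so that $\hat H=\frac16H_{ijk}\gamma^{ijk}$ and $\hat\partial F=\gamma^i\partial_iF$. With $H_i=\frac12H_{ijk}\gamma^{jk}$, define

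$$
\nabla^{L,R}_i=\nabla_i\mp\tfrac14H_i,\qquad D^{L,R}=\gamma^i\nabla_i\mp\tfrac14\hat H-\hat\partial\Phi,\qquad M=\tfrac18e^{\Phi}\hat\varphi. \tag{2.3}
$$

Self-duality says that $M$ has definite chirality on each of its two indices. The chiralities are equal in type IIB and opposite in type IIA. In type IIB the trace, antisymmetric and symmetric traceless parts of $M$ are the R-R 1-form, 3-form and 5-form.

We let $D^L$ act on the row index of $M$, with the column index differentiated by $\nabla^R$. The same rule with $L\leftrightarrow R$ applies to $M^T$:

$$
\begin{aligned}
D^LM&=\gamma^i\big(\nabla_iM-\tfrac14MH_i\big)-\big(\tfrac14\hat H+\hat\partial\Phi\big)M,\\
D^RM^T&=\gamma^i\big(\nabla_iM^T+\tfrac14M^TH_i\big)+\big(\tfrac14\hat H-\hat\partial\Phi\big)M^T.
\end{aligned}
$$

For a $p$-form, $e^i\wedge\varphi$ corresponds to $\frac12(\gamma^i\hat\varphi+(-1)^p\hat\varphi\gamma^i)$. Using this rule once for $d$ and three times for $H\wedge$ gives

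$$
\tfrac14e^\Phi\,(d\varphi-H\wedge\varphi)^{\wedge}=D^LM+(-1)^p(D^RM^T)^T.
$$

The two terms have different chiralities and must vanish separately. Since ${\rm tr}\,\hat\varphi^T\hat\varphi=16|\varphi|^2$, the field equations become

$$
D^LM=0,\qquad D^RM^T=0,\qquad \Delta_\Phi F=2\,{\rm tr}\,M^TM. \tag{2.4}
$$

For example, the maximally supersymmetric plane wave has $M=\mu P_-\gamma_{1234}$ and $F=\mu^2y^2$.

### 2.2 World-sheet light-cone action

Fix $x^+=\tau$ and let $\Gamma^+$ annihilate the Green-Schwarz fermions. By covariance under boosts of $x^\pm$, each surviving fermion bilinear and each factor of $M$ comes with one factor of $\partial x^+$, and $F$ comes with two. The action has two world-sheet derivatives. It therefore stops at fourth order in the fermions, and its quartic term does not involve $M$ or $F$.

The covariant action is known to this order [13] (see [3] for the quadratic light-cone terms). It reduces to

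$$
\mathcal L=\mathcal L_0-F+2i\,\psi_L^TM\psi_R. \tag{2.5}
$$

Here $\mathcal L_0$ is the $(1,1)$ sigma model on $N$, with its usual connection and curvature couplings to the $so(8)$ fermion currents. The only change is that $\psi_{L,R}$ are spinors of $SO(8)$ rather than vectors. Thus $M$ is the fermion mass matrix.

## 3. Non-abelian coset building blocks

### 3.1 Left and right frames

For $1\le n\le4$ set

$$
T_a=\tfrac12\gamma_9\gamma_a\quad(1\le a\le n),\qquad T_a=\tfrac12\gamma_a\quad(n<a\le2n). \tag{3.1}
$$

The two sets commute. They generate $G=Spin(n+1)\times Spin(n,1)$ in the real spinor representation of $Spin(9,1)$. The first factor acts on the directions $e_1,\dots,e_n,e_9$ and the second on $e_0,e_{n+1},\dots,e_{2n}$.

Let $\mathfrak p$ be the span of the $T_a$, and let $\mathfrak k=[\mathfrak p,\mathfrak p]$ be the Lie algebra of $K=Spin(n)\times Spin(n)$. We use the invariant form with $\langle T_a,T_b\rangle=\delta_{ab}$, which gives the two factors opposite levels.

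The transverse space is the target of the vector-gauged Wess-Zumino-Witten (WZW) model, $G/{\rm Ad}\,K$, times $\mathbb R^{8-2n}$. Let $\ell_X$ and $r_X$ be the vector fields generating $g\to e^{tX}g$ and $g\to ge^{tX}$, and write $\ell_a=\ell_{T_a}$, $r_a=r_{T_a}$. We use the following standard facts [14].

- The inverse metric is $\sum_a\ell_a\otimes\ell_a$, acting on invariant functions.
- The measure $e^{-2\Phi}\sqrt h$ is the image of the Haar measure, and $H=0$.
- These fields solve the NS-NS equations, because the central charge deficits of the two factors cancel.

Let $O={\rm Ad}_g$, with blocks $O_{pp},O_{pk},O_{kp},O_{kk}$. We work near a point $g=(g_1,g_2)$ where $1-O_{kk}$ is invertible and where $e_9$, $e_0$ are cyclic vectors for $g_1$, $g_2$. Such points are dense. Indeed, in the compact factor $O_{kk}\alpha=\alpha$ forces $\alpha$ to commute with $g_1$. It then annihilates every $g_1^me_9$ and so vanishes. The non-compact factor follows by analytic continuation.

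A vector field $V$ on the quotient can be written as $\ell_v$ or as $r_{\bar v}$, where $v$ and $\bar v$ are $K$-equivariant functions with values in $\mathfrak p$. We call these its left and right components. The two descriptions differ by a gauge direction:

$$
\ell_v=r_{\bar v}+(\ell_\alpha-r_\alpha),\qquad\text{that is,}\qquad v-\alpha=O(\bar v-\alpha),\quad \alpha\in\mathfrak k. \tag{3.2}
$$

Solving for $\alpha$ gives

$$
v=\Lambda\bar v,\qquad \Lambda=O_{pp}+O_{pk}(1-O_{kk})^{-1}O_{kp}. \tag{3.3}
$$

By (3.2), $\Lambda$ is orthogonal. If $\pi_k$ projects on $\mathfrak k$, then $\det(O-\pi_k)$ equals both $\det(O_{kk}-1)\det\Lambda$ and $\det(1-O_{kk})$. Hence $\det\Lambda=(-1)^{\dim K}=1$. So $\Lambda$ has a spin lift $\Omega$, which takes right-frame spinors to left-frame spinors and preserves chirality.

### 3.2 Connection and Dirac operator

Define two metric connections. The first, $\nabla^{\ell}_V$, acts as $r_{\bar v}$ on left components. The second, $\nabla^{r}_V$, acts as $\ell_v$ on right components. Since $[\ell_X,r_Y]=0$,

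$$
[V,W]=\nabla^r_VW-\nabla^\ell_WV. \tag{3.4}
$$

The inversion $g\to g^{-1}$ exchanges the two connections, while conjugation by $O(n)\times O(n)$ preserves each of them. But $g^{-1}$ is conjugate to $g$ under this group. To see this, note that the map $g_1^me_9\mapsto g_1^{-m}e_9$, $m\in\mathbb Z$, preserves scalar products. It therefore defines an element of $O(n)$ conjugating $g_1$ to $g_1^{-1}$, and the same argument applies to $g_2$. The two connections thus coincide, and by (3.4) they equal the Levi-Civita connection.

Let $\alpha_a$ be the solution of (3.2) for $v=T_a$, and put $\omega_{abc}=\langle[\alpha_a,T_b],T_c\rangle$. On equivariant functions $\ell_\alpha-r_\alpha$ acts as $\alpha$. Left-frame spinors therefore have the covariant derivative

$$
\nabla_a=\ell_a-\alpha_a=\ell_a+\tfrac14\omega_{abc}\gamma^{bc}. \tag{3.5}
$$

We need two properties of $\omega$.

First, the vector $\ell_{T_c-\alpha_c}$ is orthogonal to the gauge orbits in the bi-invariant metric, by (3.2). Pairing with it gives the $c$-th left component of any vector. For $\beta\in\mathfrak k$, the $c$-th left component of $\ell_\beta$ is thus $-\langle\alpha_c,\beta\rangle$. Since $[\ell_a,\ell_b]=-\ell_{[T_a,T_b]}$, absence of torsion reads $-\omega_{abc}+\omega_{bac}=\omega_{cab}$. This says that $\omega_{[abc]}=0$.

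Second, invariance of the Haar measure gives ${\rm div}_\Phi V=\ell_av^a$, whereas $\nabla_aV^a=\ell_av^a+v^b\omega_{aab}$. Hence $\omega_{aab}=2\partial_b\Phi$.

Substituting both properties in (3.5) gives $\gamma^a\nabla_a=\gamma^a\ell_a+\hat\partial\Phi$. The computation in the right frame is the same. For a function $f$, and for a matrix $M$ with its row index in the left frame and its column index in the right frame, we obtain

$$
\Delta_\Phi f=\ell_a\ell_af,\qquad D^LM=\gamma^a\ell_aM,\qquad (D^RM^T)^T=(r_aM)\gamma^a. \tag{3.6}
$$

These are Kostant's Dirac operators for the pair $(G,K)$. The idea of turning the R-R equations on cosets into algebraic ones appears in [15], and the use of the frame rotation $\Omega$ in [16].

## 4. R-R fluxes and integrable models

### 4.1 Solutions for the coset blocks

Regard $g$ as a real $16\times16$ matrix and put $\Pi=\gamma_1\cdots\gamma_n$. Consider

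$$
M=\mu\,P_-\,g\,P_-\Pi,\qquad \tilde M=\mu\,P_-\,g\,P_+. \tag{4.1}
$$

Both are equivariant, since $P_\pm$ and $\Pi$ commute with $K$. From (3.1), summing over $a=1,\dots,2n$,

$$
\gamma^aT_a=nP_-,\qquad T_a\gamma^a=nP_+,\qquad T_a\Pi\gamma^a=(-1)^n\,nP_-\Pi. \tag{4.2}
$$

Both $\gamma^a$ and $T_a$ reverse chirality, so

$$
\begin{aligned}
\gamma^a\ell_aM&=\mu P_+(\gamma^aT_a)\,gP_-\Pi=0,\\
(r_aM)\gamma^a&=\mu P_-gP_+(T_a\Pi\gamma^a)=0.
\end{aligned}
$$

In the same way $\gamma^a\ell_a\tilde M=0$, and $(r_a\tilde M)\gamma^a=\mu P_-gP_-(T_a\gamma^a)=0$. The R-R equations therefore hold.

For the front factor, write $g=s\exp(\theta T_1+\rho T_{n+1})s'$ with $s,s'\in K$. The exponential equals

$$
\big(\cos\tfrac\theta2+\gamma_9\gamma_1\sin\tfrac\theta2\big)\big(\cosh\tfrac\rho2+\gamma_{n+1}\sinh\tfrac\rho2\big).
$$

Its chirality-preserving terms contribute to $M$ and the others to $\tilde M$. Hence

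$$
\begin{aligned}
{\rm tr}\,M^TM&=8\mu^2\big(\cos^2\tfrac\theta2\cosh^2\tfrac\rho2+\sin^2\tfrac\theta2\sinh^2\tfrac\rho2\big)=4\mu^2(\cosh\rho+\cos\theta),\\
{\rm tr}\,\tilde M^T\tilde M&=8\mu^2\big(\sin^2\tfrac\theta2\cosh^2\tfrac\rho2+\cos^2\tfrac\theta2\sinh^2\tfrac\rho2\big)=4\mu^2(\cosh\rho-\cos\theta).
\end{aligned}
$$

The functions $\cos\theta$ and $\cosh\rho$ are the diagonal entries of $g$ along $e_9$ and $e_0$ in the vector representation. There $\sum_aT_a^2$ acts as $-n$ on $e_9$ and as $+n$ on $e_0$. By (3.6), $\Delta_\Phi\cos\theta=-n\cos\theta$ and $\Delta_\Phi\cosh\rho=n\cosh\rho$, which solves the last equation of (2.4).

We have shown that *for each $n\le4$, the coset background with*

$$
\hat\varphi=8\mu\,e^{-\Phi}P_-gP_-\Pi\,\Omega^{-1},\qquad F=\frac{8\mu^2}{n}(\cosh\rho-\cos\theta) \tag{4.3}
$$

*is a real solution of type II supergravity, where $\hat\varphi$ is written in the left frame. A second solution is obtained by replacing $M$ with $\tilde M$ and reversing the sign of $\cos\theta$.*

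The solution (4.3) is of type IIB for even $n$ and of type IIA for odd $n$. The second solution is of type IIA. For $n\le3$ there is a flat direction $y^8$, and right multiplication of the mass matrix by $\gamma_8$ exchanges the two types.

The bosonic light-cone theory is the sum of the symmetric space sine-Gordon models of $S^{n+1}$ and $AdS_{n+1}$, which are integrable [17]. For $n=2$ these are the complex sine-Gordon and sinh-Gordon models of [5]. The second solution then reverses the sign of the thermal perturbation, which could not be done within the 5-form ansatz of that paper. For $n=3,4$ the gauge groups are non-abelian.

### 4.2 The reduced $AdS_5\times S^5$ superstring

For $n=4$ there are no flat directions, and (4.3) is a type IIB solution. The reduced superstring [6, 7] has the same $G$ and $K$. Its action is

$$
S=S_{\rm gWZW}(g,\mathcal A)+\int{\rm STr}\Big(\mu^2g^{-1}TgT+\Psi_LT\mathcal D_+\Psi_L+\Psi_RT\mathcal D_-\Psi_R+\mu\,g^{-1}\Psi_Lg\Psi_R\Big). \tag{4.4}
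$$

Here $\mathcal D_\pm$ are the gauge covariant derivatives on the world-sheet, and $T$ is a null element of the bosonic coset part of $\mathfrak{psu}(2,2|4)$. The fermions lie in the image of ${\rm ad}_T$ in the two odd subspaces of the $\mathbb Z_4$ grading. It is shown in [6] that the full system has a Lax pair, and that around $g=1$ it describes eight bosons and eight fermions of the same mass $\mu$.

To compare with (2.5), we use the ten-dimensional form of the superalgebra [18]. Each odd subspace is a Majorana-Weyl spinor of $Spin(9,1)\supset G$, and its bracket into the coset part is the flat gamma-matrix bilinear. The supertrace pairs the two odd subspaces through the product of the five $AdS$ gamma matrices.

Take $T\propto e_0\pm e_9$. The image of ${\rm ad}_T$ is then an eigenspace of the boost generator $\gamma_9$, and we choose the sign so that it is the image of $P_-$. We now compare the actions term by term.

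(i) *Kinetic and quartic terms.* On this eigenspace the kinetic form is the Euclidean scalar product. For $\mu=0$, (4.4) is thus a gauged WZW model with minimally coupled chiral fermions in a spinor representation of $SO(\mathfrak p)$. If the fermions were in $\mathfrak p$, eliminating $\mathcal A$ would give the $(1,1)$ sigma model on $N$ [19]. The fermions couple to $\mathcal A$ only through their currents, so in the spinor representation the result is $\mathcal L_0$. The bosonic equation for $\mathcal A_+$ is $(g^{-1}\mathcal D_+g)_{\mathfrak k}=0$, which defines the connection $\nabla^\ell$. Hence $\Psi_L$ is in the left frame, and likewise $\Psi_R$ is in the right frame.

(ii) *Potential.* The term ${\rm STr}(g^{-1}TgT)$ is proportional to $\cosh\rho-\cos\theta$, and so to $F$.

(iii) *Yukawa coupling.* The last term of (4.4) is proportional to $\Psi_L^T\gamma_{5678}P_-gP_-\Psi_R$. The redefinitions $\Psi_L=\gamma_{5678}\psi_L$ and $\Psi_R=\Pi\psi_R$ are orthogonal and commute with $K$. They leave (i) unchanged and turn this term into $\psi_L^TM\psi_R$.

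(iv) *Coefficients.* For $g=e^X$ with small $X\in\mathfrak p$, (4.1) and (4.3) give $F=\mu^2\langle X,X\rangle+\dots$ and $M=\mu P_-\Pi+\dots$. All sixteen masses equal $\mu$, as in (4.4). This fixes the coefficients in (ii) and (iii), the latter up to a sign that is absorbed in $\psi_L$.

We conclude that *the light-cone Green-Schwarz action on the real type IIB background (4.3) with $n=4$ is the action of the Pohlmeyer-reduced $AdS_5\times S^5$ superstring, with the gauge field eliminated. In particular it is classically integrable, including all fermionic couplings.*

The geometry degenerates where $\det(1-O_{kk})=0$, as the bell and trumpet of [5] do. The form (4.4) of the action is regular there.

## 5. Solutions with space-time supersymmetry

### 5.1 The Killing spinor equations

We now allow any NS-NS background $N$, taken connected and simply connected. With $m$ a ten-dimensional index, the supersymmetry conditions are [12]

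$$
\begin{aligned}
&(\nabla_m-\tfrac14H_m)\epsilon_L+\tfrac1{16}e^\Phi\hat{\mathcal F}\,\Gamma_m\epsilon_R=0,\\
&(\nabla_m+\tfrac14H_m)\epsilon_R\pm\tfrac1{16}e^\Phi\hat{\mathcal F}^{\rm rev}\Gamma_m\epsilon_L=0,\\
&(\Gamma^m\nabla_m-\tfrac14\hat H-\hat\partial\Phi)\epsilon_L=0=(\Gamma^m\nabla_m+\tfrac14\hat H-\hat\partial\Phi)\epsilon_R .
\end{aligned}
$$

The upper sign is for type IIA, and "rev" reverses the order of the gamma matrices.

Use the frame $e^+=dx^+$, $e^-=dx^-+\frac12Fdx^+$. Represent spinors by pairs of eight-dimensional spinors of opposite chirality, with

$$
\Gamma^+(\eta,\chi)=(0,\eta),\qquad\Gamma^-(\eta,\chi)=(-2\chi,0),\qquad\Gamma^i(\eta,\chi)=(\gamma^i\eta,-\gamma^i\chi).
$$

Besides the spin connection of $N$, there is only a term $-\frac14\partial_iF\,\Gamma^+\Gamma^i$ in $\nabla_+$. Moreover $\hat{\mathcal F}(\eta,\chi)=(0,\hat\varphi\eta)$, and in both theories $\pm\hat{\mathcal F}^{\rm rev}(\eta,\chi)=(0,-\hat\varphi^T\eta)$.

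Put $\epsilon_L=(\eta_L,-\frac12\chi_L)$ and $\epsilon_R=(\eta_R,\frac12\chi_R)$. The equations say that nothing depends on $x^-$ and that, for $A=L,R$,

$$
\partial_+\eta_A=0,\qquad\nabla^A_i\eta_A=0,\qquad D^A\eta_A=0,\qquad D^A\chi_A=0, \tag{5.1}
$$

$$
\nabla^R_i\chi_R=M^T\gamma_i\eta_L,\qquad M\chi_R-\partial_+\chi_L=\tfrac12\hat\partial F\,\eta_L, \tag{5.2}
$$

$$
\nabla^L_i\chi_L=M\gamma_i\eta_R,\qquad M^T\chi_L+\partial_+\chi_R=\tfrac12\hat\partial F\,\eta_R. \tag{5.3}
$$

Solutions with $\eta_L=\eta_R=0$ are kinematical and only shift free fermions. As in [1], we are interested in the other, dynamical, ones.

Two elementary facts will be used. For a real unit Weyl spinor $\eta$, the spinors $\gamma_i\eta$ form an orthonormal basis of the opposite chirality. Also, if $\nabla^L\eta=0=D^L\eta$, then anticommuting $\hat v$ through $D^L$ gives, for any one-form $v$,

$$
D^L(\hat v\eta)=\big(\gamma^{ij}\nabla_iv_j+{\rm div}_\Phi v\big)\eta. \tag{5.4}
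$$

### 5.2 The general solution

Suppose there is a Killing spinor $\epsilon$ with $\eta_L=\eta\ne0$. The norm of $\eta$ is constant, and we set it to one.

We first simplify the dependence on $x^+$. The kinematical Killing spinors form a finite-dimensional space $\mathcal K_0$. By (5.2) and (5.3), $|\chi_L|^2+|\chi_R|^2$ is constant for each of them. So $\partial_+$ is antisymmetric on $\mathcal K_0$, and $\mathcal K_0=\ker\partial_+\oplus\partial_+\mathcal K_0$. Since $\partial_+\epsilon\in\mathcal K_0$, we can subtract a kinematical spinor from $\epsilon$ to arrange $\partial_+^2\epsilon=0$.

Let $\chi$ be the value of $\chi_R$ at $x^+=0$, and write $\partial_+\chi_L=\hat k\eta$. The first equation of (5.2) gives $M^T$ on a complete basis. It therefore determines the whole flux:

$$
M=\sum_i\gamma_i\eta\,(\nabla^R_i\chi)^T,\qquad D^R\chi=0. \tag{5.5}
$$

It follows that $M\chi=\frac12\hat\partial|\chi|^2\,\eta$. The second equation of (5.2) then shows that $k$ is exact, $k=dz$, with

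$$
F=|\chi|^2-2z. \tag{5.6}
$$

The spinor $\partial_+\epsilon$ is kinematical and independent of $x^+$, so $\nabla^Lk=0$, $D^L(\hat k\eta)=0$ and $M^T\hat k\eta=0$. Separating symmetric and antisymmetric parts, and using (5.4) and (5.5), these conditions become

$$
\nabla dz=0,\qquad \iota_{\nabla z}H=0,\qquad\nabla z\cdot\nabla\Phi=0,\qquad\nabla^R_{\nabla z}\chi=0. \tag{5.7}
$$

Thus $z$ is either a constant, or a linear coordinate along a flat direction on which $h$, $H$, $\Phi$ and $\chi$ do not depend.

Conversely, take any $\eta$, $\chi$, $z$ with these properties and define $M$ and $F$ by (5.5) and (5.6). Then $\eta_L=\eta$, $\eta_R=0$, $\chi_R=\chi$, $\chi_L=x^+\hat\partial z\,\eta$ solves (5.1)–(5.3).

It remains to prove the field equations (2.4). We use three standard identities, valid when $dH=0$ and the NS-NS equations hold [20]:

$$
(D^R)^2\chi=\Delta_\Phi\chi,\qquad D^R(\nabla^R_i\chi)=\nabla_i^R(D^R\chi),\qquad R^R_{ij,kl}=R^L_{kl,ij}. \tag{5.8}
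$$

In the first, $\Delta_\Phi$ is formed with $\nabla^R$. On the left of the second, the index $i$ is differentiated with $\nabla^L$. The third relates the curvatures of the two connections.

Because $\eta$ is parallel, the map $v\mapsto\hat v\eta$ commutes with $\nabla^L$. The second identity then gives

$$
D^RM^T=\sum_i\nabla^R_i(D^R\chi)\,(\gamma_i\eta)^T=0.
$$

Next apply (5.4) to the spinor-valued one-form $(\nabla^R\chi)^T$:

$$
D^LM=\tfrac18R^R_{ij,kl}\,\gamma^{ij}\eta\,(\gamma^{kl}\chi)^T+\eta\,(\Delta_\Phi\chi)^T.
$$

The first term vanishes because $R^R_{ij,kl}\gamma^{ij}\eta=4[\nabla^L_k,\nabla^L_l]\eta=0$. The second vanishes by the first identity in (5.8). Finally $\Delta_\Phi z=0$, so

$$
\Delta_\Phi F=2\sum_i|\nabla_i^R\chi|^2=2\,{\rm tr}\,M^TM.
$$

This proves the following classification. *A wave (2.1) has a Killing spinor with $\eta_L\ne0$ if and only if $N$ carries a unit Weyl spinor $\eta$ with $\nabla^L\eta=0=D^L\eta$, and $M$, $F$ are given by (5.5)–(5.7) for a Weyl spinor $\chi$ with $D^R\chi=0$. Every such choice solves all the field equations.* The wave is of type IIB if $\eta$ and $\chi$ have opposite chirality, and of type IIA otherwise. The case $\eta_R\neq0$ follows by exchanging $L\leftrightarrow R$ and $M\leftrightarrow M^T$.

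From now on we take $z$ constant. The potential $|\chi|^2$ has the form known for massive sigma models with chiral supersymmetry [21]. Here the section $\chi$ is constrained only by the Dirac equation.

The class is larger than that of [1, 2] even without torsion. On a Calabi-Yau four-fold, let $J$ be any divergence-free holomorphic vector field. Its dual $(0,1)$-form is closed and co-closed under $\bar\partial$, and so defines a harmonic spinor. Hence $F=|J|^2$ occurs whether or not $J$ is a Killing vector.

### 5.3 Left and right supersymmetry together

For $x^+$-independent spinors, (5.2) and (5.3) decouple. Suppose both have solutions, with unit $\eta_L$ and $\eta_R$. Write $\chi_L=(\hat Y+\hat X)\eta_L$ and $\chi_R=(\hat Y-\hat X)\eta_R$. The two pairs of equations must give the same flux:

$$
(\gamma_i\eta_L)^TM\gamma_j\eta_R=\nabla^R_i(Y-X)_j=\nabla^L_j(Y+X)_i. \tag{5.9}
$$

On one-forms, $\nabla_i^{L,R}v_j=\nabla_iv_j\mp\frac12H_{ijk}v^k$. The symmetric and antisymmetric parts of (5.9) give the first two conditions below. Equality of the two front factors gives the third, and the Dirac equations give the rest through (5.4):

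$$
\begin{gathered}
\nabla_{(i}X_{j)}=0,\qquad dY=\iota_XH,\qquad X\cdot Y={\rm const},\\
{\rm div}_\Phi X={\rm div}_\Phi Y=0,\qquad\gamma^{ij}\nabla_i(Y+X)_j\,\eta_L=0=\gamma^{ij}\nabla_i(Y-X)_j\,\eta_R .
\end{gathered} \tag{5.10}
$$

By section 5.2 these conditions are also sufficient, and $F=|X|^2+|Y|^2$ up to a constant.

For $H=0$, constant $\Phi$ and $\eta_L=\eta_R$, they reproduce the $(1,1)$ solutions of [1, 2]. Setting $X=0$ shows that *on any background with both $\eta_L$ and $\eta_R$, every solution of $\Delta_\Phi U=0$ gives a $(1,1)$ supersymmetric wave with $F=|dU|^2$.*

## 6. Axionic instantons in the transverse space

We now look for type IIB waves supported by the 5-form alone, with $\eta_L\neq0$. Then $M$ is symmetric and traceless, so $\gamma^iM\gamma_i=0$ and $\gamma^i\nabla^R_i\chi=0$. The Dirac equation reduces to

$$
\big(\hat\partial\Phi+\tfrac12\hat H\big)\chi=0. \tag{6.1}
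$$

An axionic instanton block [22] has metric $h=e^{2\Phi}\tilde h$, where $\tilde h$ is hyper-Kähler and $e^{2\Phi}$ is harmonic for $\tilde h$. Its torsion is $\hat H=-2\hat\partial\Phi\,\sigma$, where $\sigma$ is the chirality operator of the block. In conformally related frames,

$$
\nabla_i^{L,R}=\tilde\nabla_i+\tfrac12\gamma_{ij}\partial^j\Phi\,(1\pm\sigma),\qquad \hat\partial\Phi\mp\tfrac12\hat H=\hat\partial\Phi\,(1\pm\sigma). \tag{6.2}
$$

For two blocks the contributions add. We write $S^{\pm\pm}$ for the four-dimensional joint eigenspaces of $\sigma_1=\gamma_{1234}$ and $\sigma_2=\gamma_{5678}$.

### 6.1 Conformally hyper-Kähler blocks

Let $N=Z\times\mathbb R^4$, where $Z$ is an instanton block with non-constant dilaton, and take $\gamma_9=\sigma_1\sigma_2$. By (6.2), $\eta$ lies in $S^{--}$ and is parallel for $\tilde\nabla$. If the parallel spinors of $\tilde h$ have the other chirality, one exchanges $L$ and $R$.

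Equation (6.1) puts $\chi$ in $S^{+-}$, where $\nabla^R=\tilde\nabla$. So $\chi=\hat v\eta$, with $v$ a one-form along $Z$, whose components we take in the frame of $\tilde h$.

By (5.5), $M$ is symmetric and traceless exactly when $v$ is independent of $\mathbb R^4$ and $\tilde\nabla_iv_j$ is symmetric and traceless. Thus $v=dU$, with $U$ harmonic for $\tilde h$.

It follows that $M=e^{-\Phi}M_0$, where $M_0$ belongs to the solution of [1] with superpotential $U$ on the hyper-Kähler product. A symmetric traceless matrix on $S^{+-}$ is a 4-form with two legs on each block. The factor $e^{-2\Phi}$ in $\hat\varphi=8e^{-2\Phi}M_0$ is therefore just the rescaling of the frame.

Hence *these waves are in one-to-one correspondence with harmonic functions $U$ on the hyper-Kähler space, modulo constants. They have $F=\tilde h^{ij}\partial_iU\partial_jU$ and the same 4-form $\varphi$ as the Maldacena-Maoz solution.* This is the correspondence anticipated in [5], and for flat $\tilde h$ it is the result proved there.

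### 6.2 Double axionic instantons

Consider two conformally flat blocks, with coordinates $u,w\in\mathbb R^4$. Constant spinors $\eta_L\in S^{--}$ and $\eta_R\in S^{++}$ satisfy (5.1). By section 5.3, every solution of

$$
e^{-2\Phi_1}\partial_u^2U+e^{-2\Phi_2}\partial_w^2U=0
$$

gives a $(1,1)$ supersymmetric wave. Any product of a harmonic function of $u$ and a harmonic function of $w$ is such a solution. In general these waves also carry lower R-R forms.

Over two throats there are solutions with the 5-form alone. Take

$$
e^{2\Phi_1}=\frac{k_1}{|u|^2},\qquad e^{2\Phi_2}=\frac{k_2}{|w|^2},\qquad c_A=k_A^{-1/2},\qquad c^2=c_1^2+c_2^2.
$$

The unit radial vectors $n_1,n_2$ are parallel for both connections, and $\nabla\Phi=-c_1n_1-c_2n_2$. The unit vector $t=(c_1n_2-c_2n_1)/c$ is a flat direction of the NS-NS background. Reflecting it reverses the orientation, so we may take $\gamma_9=-\sigma_1\sigma_2$ without loss of generality.

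Then $\eta=\hat n_1\xi_1+\hat n_2\xi_2$ with $\xi_A\in S^{--}$. By (6.2), the conditions on $\eta$ are that the $\xi_A$ be constant and that $c_1\xi_1+c_2\xi_2=0$. Hence

$$
\eta=\hat t\,\eta_0,\qquad\eta_0\in S^{--}\ \text{constant, of unit norm}.
$$

The spinor $\chi$ lies in $S^{++}\oplus S^{--}$, and (6.1) removes its second component. On $S^{++}$ we have $\nabla^R=\partial$. Being symmetric, $M$ acts within $S^{++}$ and vanishes on its complement.

Now define

$$
q=\hat u\,\hat w\,\eta_0\in S^{++}\simeq\mathbb R^4,\qquad|q|=|u||w|,
$$

where $\hat u$ and $\hat w$ are formed with the flat coordinates. This is the quaternionic product of the two positions. For a tangent vector with frame components $v=(v_1,v_2)$,

$$
dq(v)=|q|\,(c_1\hat v_1\hat n_2+c_2\hat n_1\hat v_2)\eta_0=c\,|q|\,P_{++}\hat v\eta,
$$

where $P_{++}$ projects on $S^{++}$. Equation (5.5) becomes $d\chi=M\,dq/(c|q|)$.

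So $\chi$ depends on $q$ alone, and its Jacobian is symmetric and traceless. It is therefore the gradient of a harmonic function of $q$. Conversely, any such gradient satisfies (6.1) and gives a symmetric traceless $M$.

Thus *the 5-form waves with $\eta_L\neq0$ over two throats are*

$$
F=\Big|\frac{\partial U}{\partial q}\Big|^2,\qquad M=c\,|q|\,\frac{\partial^2U}{\partial q\,\partial q}, \tag{6.3}
$$

*where $U$ is an arbitrary harmonic function on $\mathbb R^4$.* The flux has two legs on each block.

A quadratic $U$ with Hessian proportional to $\gamma_{1256}$ gives

$$
\varphi=\mu\,(du^{12}-du^{34})\wedge(dw^{12}-dw^{34}),\qquad F=\frac{\mu^2|u|^2|w|^2}{4(k_1+k_2)}, \tag{6.4}
$$

where $du^{ij}=du^i\wedge du^j$. This can be checked directly against (2.2). The form $\varphi$ is closed, $H\wedge\varphi=0$ by degree, and both sides of the second equation equal $2\mu^2|u|^2|w|^2/(k_1k_2)$. Since (6.4) does not depend on $\eta_0$, it preserves at least four dynamical supersymmetries.

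These solutions are counterexamples to the non-existence statement in section 7.1 of [5]. That argument imposes a chiral projection in each block separately. The spinor $\hat t\eta_0$ has no definite chirality in either block, and it exists because supersymmetry is enhanced in the double throat [23].

## 7. Conclusions and discussion

Written in terms of the fermion mass matrix, the R-R equations of a pp-wave are a pair of Dirac equations. On coset blocks they are solved by a chiral block of the group element itself. This extends the integrable waves of [5] and [8] to non-abelian gauge groups, and gives the reduced $AdS_5\times S^5$ superstring a real ten-dimensional target space. On supersymmetric transverse spaces they are solved by the derivative of a harmonic spinor, and this exhausts the waves with dynamical supersymmetry.

The two families are disjoint for $n\ge2$. With $H=0$ and a non-constant dilaton, (5.1) has no solution with $\eta_A\neq0$, so the coset waves have no dynamical Killing spinors.

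Several questions remain. We have identified the fermionic completion as integrable only for the solution (4.3) with $n=4$, and the case $n=3$ deserves the same analysis. We have not examined $\alpha'$ corrections, although the finiteness results for the reduced theory [24] make this a natural next step. It would also be interesting to know which harmonic functions in (6.3) give integrable world-sheet theories.
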